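\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathsf H}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{Good gradings of simple Lie superalgebras}
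\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the good $\Z$-gradings of all finite-dimensional simple Lie
superalgebras over an algebraically closed field $\F$ of characteristic zero,
apart from eleven algebras of Cartan type in at most six variables. For
$n\ge7$, non-Dynkin good gradings in Cartan type occur only for $W(n)$ with $n$
odd, which has one, and for $S(n)$ with $n$ even, which has $\varphi(n-2)/2$,
and one more if $n=8$. Their good elements lie in no $\spl_2$-triple. We also
correct the known classification for $F(4)$, $\osp(m|2n)$ and $\psl(2|2)$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Good gradings are part of the data from which $W$-algebras are built by quantum
Hamiltonian reduction \cite{KRW}. A grading $\g=\bigoplus_{j\in\Z}\g(j)$ of a
Lie superalgebra is \emph{good} for $e\in\g_{\bar0}(2)$ if
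$\ad e:\g(j)\to\g(j+2)$ is injective when $j\le-1$ and surjective when
$j\ge-1$. Every $\spl_2$-triple $\{e,h,f\}\subset\g_{\bar0}$, possibly zero,
gives such a grading by the eigenvalues of $\ad h$, called a \emph{Dynkin
grading}. The problem is to find the others.

A.~Elashvili and V.~Kac solved it for simple Lie algebras \cite{EK}, and
J.~Brundan and S.~Goodwin extended their answer to real gradings \cite{BG}.
C.~Hoyt treated the basic Lie superalgebras \cite{H}, and L.~Zhao treated
$\mathfrak q(n)$ \cite{Z}. In Cartan type, all $\Z$-gradings were described by
Kac \cite{K2}, and finite $W$-superalgebras for $W(n)$ have recently been
introduced by P.~Chakraborty, Y.~Shen and B.~Shu \cite{CSS}. We know of no
earlier classification of good gradings in Cartan type.

In this paper we remove the hypothesis ``basic'' from Hoyt's classification.
Table 1 lists the result up to automorphisms; $\varphi$ is Euler's function.

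\begin{center}
Table 1\\[2pt]
\begin{tabular}{lll}
\hline
$\g$ & non-Dynkin good gradings & Theorem\\
\hline
$\spl(m|n)$, $\psl(n|n)$ ($n\ge3$), $Q(n)$ & pyramids, as in \cite{H,Z} & \ref{classical}\\
$\osp(m|2n)$, $\psl(2|2)$ & given by explicit inequalities & \ref{classical}\\
$F(4)$ & four & \ref{classical}\\
$G(3)$, $D(2,1,\alpha)$, $P(n)$ & none & \ref{classical}\\
$H(n)$, $n\ge7$ & none & \ref{ham}\\
$\widetilde S(n)$, $n\ge8$ & none & \ref{main}\\
$W(n)$, $n\ge7$ & one for $n$ odd, none for $n$ even & \ref{main}\\
$S(n)$, $n\ge7$ & $\varphi(n-2)/2+\delta_{n,8}$ for $n$ even, none for $n$ odd & \ref{main}\\
\hline
\end{tabular}
\end{center}

We do not classify the good gradings of $W(3),\dots,W(6)$, $S(4)$, $S(5)$,
$S(6)$, $\widetilde S(4)$, $\widetilde S(6)$, $H(5)$ and $H(6)$. Some of these
behave differently (Remark~\ref{small}). Our answers for $F(4)$, $\osp(m|2n)$
and $\psl(2|2)$ correct those of \cite{H} (Remark~\ref{corr}).

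The main work concerns $W(n)$ and $S(n)$. The earlier classifications begin by
including $e$ in an $\spl_2$-triple. This is not possible here: in each of the
new gradings the good element is a nonlinear vector field lying in no such
triple. The grading is not good for its linear part, and the nonlinear term
supplies the missing part of the image of $\ad e$.

Section~\ref{s1} fixes notation and collects facts about $\spl_2$-modules.
Section~\ref{s2} compares a good element with its linear part.
Sections~\ref{s3} and \ref{s4} treat the classical Lie superalgebras and
$H(n)$. Section~\ref{s5} treats $W(n)$, $S(n)$ and $\widetilde S(n)$.

\section{Preliminaries}\label{s1}

\subsection{Simple Lie superalgebras}

A finite-dimensional simple Lie superalgebra is basic, strange or of Cartan
type \cite{K1}. The first two kinds are called \emph{classical}. The strange
ones are $P(n-1)=\spl(V)\oplus(\Sym^2V\oplus\Lambda^2V^*)$ and
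$Q(n-1)=\spl(V)\oplus\spl(V)$, where $\dim V=n\ge3$.

Let $V$ have basis $\xi_1,\dots,\xi_n$. Then
$W(n)=W(V)=\operatorname{Der}\Lambda V$ is the sum of the spaces
$W_k=\Lambda^{k+1}V\otimes V^*$, $k\ge-1$. We call $k$ the \emph{level}, and
reserve the word \emph{degree} for the grading under study. Put
$E=\sum\xi_i\partial_i$ and
$\dv\sum\psi_i\partial_i=\sum(-1)^{|\psi_i|}\partial_i\psi_i$. Then
$S(n)=S(V)=\ker\dv$, and
\[
W_k=S_k\oplus\Lambda^kV\cdot E\quad(0\le k<n),\qquad
S_{n-2}\cong\Sym^2V^*\otimes\Lambda^nV .
\]
For $n$ even, $\widetilde S(n)$ is obtained from $S(n)$ by replacing
$\partial_i$ with $(1+\xi_1\cdots\xi_n)\partial_i$. The two algebras have the
same even part and are isomorphic as modules over it.

If $V$ is orthogonal, then $H(n)=\bigoplus_{k=1}^{n-1}\Lambda^kV$ with the
Poisson bracket modulo constants. Here $\Lambda^kV$ has level $k-2$, and
$\Lambda^2V=\so(V)$. The coefficient of $\xi_1\cdots\xi_n$ in a product defines
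a nondegenerate invariant form on $H(n)$.

We use the description of even derivations in \cite[Proposition 5.1.2]{K1}.
For classical $\g$ they form a reductive algebra $\mathfrak l$. It equals
$\g_{\bar0}$, except that one adds a one-dimensional center for $P(n)$ and for
$\psl(n|n)$ with $n\ge3$, and a commuting copy of $\spl_2$ for $\psl(2|2)$. For
$W(n)$, $S(n)$, $\widetilde S(n)$, $H(n)$ they form the semidirect sum of a
nilpotent ideal of positive level with $\mathfrak l=\gl(V)$, $\gl(V)$,
$\spl(V)$, $\so(V)\oplus\F E$, respectively. In the last case $E$ denotes the
derivation acting on level $k$ by $k$.

A $\Z$-grading is a cocharacter of $\operatorname{Aut}\g$. By conjugacy of
maximal tori, we may assume that it is defined by a semisimple element
$\HH\in\mathfrak l$.

\subsection{Strings}

Let $M$ be a finite-dimensional graded space with an operator $e$ of degree
$2$. It is a direct sum of \emph{strings} $[a,b]$, that is, Jordan blocks with
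basis in degrees $a,a+2,\dots,b$. Such a string \emph{starts} at $a$ and
\emph{ends} at $b$. Its \emph{length} is $p=(b-a)/2+1$ and its \emph{center} is
$s=(a+b)/2$.

Let $\st_jM$ and $\en_jM$ count the strings starting and ending at $j$. They
are the dimensions of the cokernel and the kernel of $e$ in degree $j$. Starts
at $j\ge1$ and ends at $j\le-1$ are called \emph{bad}. We call $M$ \emph{good}
if it has neither. For $M=\g$ this is the definition above.

Write $L(d)$ for the simple $\spl_2$-module of highest weight $d$, and put
$L(d)_s=[s-d,s+d]$. This string is good if and only if $|s|\le d$. By the
Clebsch--Gordan formula, $[a,b]\otimes[a',b']$ has one start in each of the
degrees
\[
a+a',\ a+a'+2,\ \dots,\ \min(a+b',\,b+a').
\]
We use this constantly, along with
$\Lambda^2L(d)=L(2d-2)\oplus L(2d-6)\oplus\cdots$ and
$\Sym^2L(d)=L(2d)\oplus L(2d-4)\oplus\cdots$.

\subsection{Some $\spl_2$-modules}

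Recall Hermite reciprocity,
$\Lambda^kL(p-1)\cong\Sym^kL(p-k)\cong\Sym^{p-k}L(k)$. For this, and for the
covariants of binary cubics and quartics, see \cite{Sp}.

\begin{lemma}\label{forms}
Let $R=L(p-1)$ with $p\ge3$.
\begin{enumerate}
\item[(i)] $S_1(R)\supset L(0)$ if and only if $p\equiv3\pmod4$. If $p\ge4$,
then $S_1(R)\supset L(d)$ whenever $1\le d\le3p-5$ and $d\equiv p-1\pmod2$.
\item[(ii)] If $p$ and $k$ are odd and $1\le k\le p-2$, then
$\Lambda^kR\supset L(p-k)$ and $S_k(R)\supset S_1(L(p-k))$.
\item[(iii)] If $p\ge6$, then $S_3(R)\supset L(d)$ whenever $1\le d\le4$ and
$d\equiv p-1\pmod2$.
\item[(iv)] If $p\equiv1\pmod4$, then $\Lambda^2R$ and $\Lambda^3R$ contain
$L(d)$ whenever $2\le d\le p-3$ and $d\equiv2\pmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
With symmetric quantum integers, $[p][p-k]-[k+1]=[p+1][p-k-1]$. Hence the
character of $S_k(R)$ is
$[p]{p\brack k+1}-{p\brack k}=[p-k-1]{p+1\brack k+1}$, a case of the
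hook-content formula. Thus
\[
S_k(R)\cong L(p-k-2)\otimes\Sym^{k+1}L(p-k).
\]
Also, $L(d)\subset L(c)\otimes L(x)$ exactly when
$x\in\{|d-c|,|d-c|+2,\dots,d+c\}$. This set has at least two elements if
$c,d\ge1$. Part (i) follows.

For (ii), multiply by powers of the quadratic invariant in $\Sym L(p-k)$.
For (iii), the binary quartic has invariants in every degree $\ge2$. So
$\Sym^4L(p-3)\cong\Sym^{p-3}L(4)$ contains $L(4i)$ for $0\le i\le p-5$, and one
of these $4i$ lies in the above set for $c=p-5$.
Part (iv) is clear for $\Lambda^2R$. For $\Lambda^3R\cong\Sym^{p-3}L(3)$, use
products of the Hessian of the cubic (degree $2$, weight $2$) and its
discriminant (degree $4$, weight $0$).
\end{proof}

\section{Properties of good $\Z$-gradings}\label{s2}

Let $e\in\g_{\bar0}(2)$. In Cartan type, write $e=e_0+e_2+e_4+\cdots$ according
to level. For classical $\g$, put $e_0=e$. By \cite[Lemma 1.1]{EK}, $e_0$
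belongs to an $\spl_2$-triple $\{e_0,h,f\}$ in $\mathfrak l$ with $h$ of degree
$0$ and $f$ of degree $-2$. Then $z=\HH-h$ is semisimple and commutes with the
triple.

The modules below are therefore sums of strings $L(d)_s$ for $e_0$, with $z$
acting by the center $s$. The strings of the natural module $V$ are called
\emph{rows}. If $z=0$, the grading is Dynkin.

If $e$ is good, then $[\g_{\bar0}(0),e]=\g_{\bar0}(2)$. So its orbit under the
graded automorphisms is open in $\g_{\bar0}(2)$, and all good elements for one
grading are conjugate. In particular, a good grading of a classical $\g$ with
$z\ne0$ is not Dynkin.

\begin{lemma}\label{tools}
Let $\g=\bigoplus\g_k$ be $W(n)$, $S(n)$ or $H(n)$, decomposed by level, and let
$e$ be good. Count the strings of $\g_k$ with respect to $e_0$.
\begin{enumerate}
\item[(a)] $\g_{-1}$ has no bad starts and $\g_0$ is good. The highest level of
each parity has no bad ends.
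\item[(b)] For $k=1,2$ and $j\ge1$, the map $X\mapsto[X,e_2]$ sends the kernel
of $\ad e_0$ in $\g_{k-2}(j-2)$ onto its cokernel in $\g_k(j)$. In particular
$\st_1\g_2=0$.
\item[(c)] For $j\ge1$ we have $\sum_k\st_j\g_k\le\sum_k\en_{j-2}\g_k$, where
$k$ runs over either parity.
\item[(d)] After a graded automorphism, each $e_k$ with $k>0$ is a combination
of lowest vectors of strings starting at $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each parity component is filtered by level, and $e$ acts on the successive
quotients as $e_0$. A submodule of a good module has no bad ends, and a
quotient has no bad starts. Since $\g_0$ is self-dual, (a) follows.

For (b), divide the parity component by the levels above $k$. The quotient is
an extension of $\g_{k-2}$ by $\g_k$ without bad starts, and the stated map is,
up to sign, the connecting map of the snake lemma. Part (c) holds because
$\st_jM-\en_{j-2}M=\dim M(j)-\dim M(j-2)$ does not depend on the operator.

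For (d), use $\g_k(2)=[e_0,\g_k(0)]\oplus(\g_k(2)\cap\ker\ad f)$, and conjugate
by $\exp\ad Y$ with $Y\in\g_k(0)$, successively for $k=2,4,\dots$.
\end{proof}

We always assume the normalization (d).

\section{Good $\Z$-gradings for the classical Lie superalgebras}\label{s3}

Here $e=e_0$. So $h+z$ defines a good $\Z$-grading if and only if every
$L(d)_s\subset\g$ has $s\in\Z$ and $|s|\le d$. For Lie algebras this is the
criterion of \cite{BG}.

For $\osp(m|2n)$, call $p$ \emph{free} if $V$ has exactly two rows of length
$p$, and they lie both in $V_{\bar0}$ with $p$ odd, or both in $V_{\bar1}$ with
$p$ even.

\begin{theorem}\label{classical}
The good $\Z$-gradings $h+z$ for $e$ are as follows.
\begin{enumerate}
\item[(i)] For $\spl(m|n)$ with $m\ne n$, for $\psl(n|n)$ with $n\ge3$, and for
$Q(n)$: any two rows satisfy $s-s'\in\Z$ and $|s-s'|\le|p-p'|$, that is, they
are nested intervals \cite{H,Z}.
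\item[(ii)] For $\osp(m|2n)$: the rows of a free length $p$ have centers
$\pm s_p$, with $|s_p|\le1$ if $p>1$; the rows of any other length $p$ have
center $s_p=0$; and for any two distinct lengths $p,q$ occurring in $V$,
\[
s_p\pm s_q\in\Z,\qquad |s_p|+|s_q|\le|p-q|.
\]
\item[(iii)] For $P(n)$, $G(3)$ and $D(2,1,\alpha)$: $z=0$.
\item[(iv)] For $\psl(2|2)$: either $z=0$, or $e$ is nonzero in exactly one
factor of $\spl_2\times\spl_2$ and $z$ lies in the outer $\spl_2$ with
eigenvalues $\pm1$.
\item[(v)] For $F(4)$: either $z=0$, or the component of $e$ in $\so(7)$ has
partition $(5,1,1)$, its component in $\spl_2$ is arbitrary, and $z\in\so(7)$
gives the two short rows the centers $\pm s$ with $s\in\{2,4\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The shortest string in the tensor product of two rows is
$L(|p-p'|)_{s+s'}$. This proves (i), since up to summands $L(0)_0$ the algebra
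is a sum of one or two copies of $V\otimes V^*$.

In (ii), $\g=\Lambda^2V_{\bar0}\oplus\Sym^2V_{\bar1}\oplus
(V_{\bar0}\otimes V_{\bar1})$. The centers of the rows of a given length and
parity are symmetric about $0$. Two distinct rows of equal length must have
$s+s'=0$. So a nonzero center requires exactly two rows of that length, of the
same parity. The exterior or symmetric square of such a row contains
$L(0)_{2s}$ if its length is not free. If the length is free, the shortest
string of that square is $L(2)_{2s}$, or the square is zero when $p=1$. Rows of
different lengths give the displayed conditions. These imply $2s_p\in\Z$,
because a free length is never the only length. The same argument shows:
\begin{equation}\label{so}
\parbox{.85\textwidth}{In a good grading of $\so(V)$, a row with center
$s\neq0$ has odd length $p$, there are exactly two rows of that length, and
$|s|\le1$ if $p>1$.}
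\end{equation}

For the strange algebra in (iii), a row of odd length gives
$L(0)_{2s}\subset\Sym^2V$, and one of even length gives
$L(0)_{-2s}\subset\Lambda^2V^*$. Hence $s=0$.

In the remaining cases, $z$ commutes with the centralizer of the triple in
$\g_{\bar0}$, since that centralizer consists of strings $L(0)$. In $\spl_2$
and in $G_2$ such centralizers have trivial center. So $z$ has no component in
a factor $\spl_2$ or $G_2$ of $\g_{\bar0}$. This finishes (iii).

For (iv), $\g_{\bar1}=\F^2\otimes\F^2\otimes\F^2$, with $z$ acting on the last
factor. Its shortest strings have $d=1$ if $e$ is nonzero in exactly one
factor, and $d=0$ otherwise.

For (v), $\g_{\bar1}$ is the tensor product of the spin module of $\so(7)$ with
$\F^2$. By \eqref{so}, $z\ne0$ requires the partition $(3,3,1)$ or $(5,1,1)$.
In the first case $|s|\le1$, while $s/2$ is an eigenvalue of $z$ on the spin
module and must be an integer. So $s=0$. In the second case
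\[
\so(7)=L(6)_0\oplus L(2)_0\oplus L(0)_0\oplus L(4)_s\oplus L(4)_{-s},
\]
and the spin module is $L(3)_{s/2}\oplus L(3)_{-s/2}$. So $s$ is even and
$|s|\le4$. This suffices, since every string of $\g_{\bar1}$ has $d\ge2$.
\end{proof}

\begin{remark}\label{corr}
We compare with the arXiv version of \cite{H}. It states that all good gradings
of $F(4)$ are Dynkin, as does \cite{H2}; the proof omits the partition
$(5,1,1)$. For $\osp(m|2n)$ it imposes only $|s_p-s_q|\le1$ when $|p-q|=1$.
This admits $\osp(6|4)$ with partition $(3,3\,|\,2,2)$ and $s_3=s_2=1$, where
$\g_{\bar1}$ contains $L(1)_{-2}$, which is not good. For $\psl(2|2)$ it admits
$z\ne0$ when both components of $e$ are nonzero.
\end{remark}

\section{Good $\Z$-gradings for $H(n)$}\label{s4}

\begin{theorem}\label{ham}
For $n\ge7$, every good $\Z$-grading of $H(n)$ is Dynkin.
\end{theorem}

\begin{proof}
Write $\HH=\HH_0+\gamma E$ with $\HH_0\in\so(V)$, and define the rows using
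$\HH_0$. Integrality on $\g_{-1}$ gives $2\gamma\in\Z$, and $\gamma\in\Z$ if
$n$ is odd. A grading that is good for $0$ is trivial, so assume $e\ne0$.

Put $N=(n-4)\gamma$. The invariant form pairs $\g(j)$ with $\g(N-j)$. As $e$
lies in the kernel of $\ad e$, there is a start at $N-2$, so $N\le2$. Next,
$\Lambda^{n-2}V$ is $\so(V)$ shifted by $N$, and it has no bad ends. The good
module $\so(V)$ has an end at $2$ if $e_0\ne0$, and at $0$ otherwise. Hence
$N\ge-2$. So either $\gamma=0$, or $n=8$ and $\gamma=\pm\frac12$.

In the second case all centers of rows lie in $\frac12+\Z$. By \eqref{so} the
lengths are $3,3,1,1$. The element $\HH_0-h$ gives an end at $0$ in $\so(V)$,
so $N\ge0$ and $\gamma=\frac12$. Let $R_\pm$ be the rows of length $3$. Then
$\Lambda^2R_+\otimes\Lambda^2R_-\subset\g_2$ contains $L(0)_1$, contrary to
Lemma~\ref{tools}(b).

Now let $\gamma=0$. Then $\g_{-1}=V$ is self-dual without bad starts, so it is
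good. By Lemma~\ref{tools}(b), $\g_1=\Lambda^3V$ has no start at $1$. If some
center is nonzero, \eqref{so} gives rows $R_\pm=L(p-1)_{\pm1}$ with $p\ge3$
odd. If $p\equiv3\pmod4$, then $\Lambda^2R_+\otimes R_-\supset L(0)_1$. If
$p\equiv1\pmod4$, then $\Lambda^3R_+\supset L(2)_3$ by Lemma~\ref{forms}(iv).
Both strings start at $1$. Hence $z=0$.
\end{proof}

\section{Good $\Z$-gradings for $W(n)$, $S(n)$ and $\widetilde S(n)$}\label{s5}

Throughout, $n\ge7$. Let $\g=W(n)$ and $\eta=0$, or let $\g=S(n)$ and $\eta=1$.
In the first two subsections we assume that $e$ is good and $z\ne0$.

\subsection{Necessary conditions}

Let $V$ have $r$ rows, and put $K=\operatorname{tr}_V\HH=\sum p_is_i$. Degrees
on $V$ are integers. The torus that scales the rows commutes with the triple
and with $\HH$. \emph{Weights} refer to this torus, and the row $R$ has weight
$\ep_R$.

The strings of $S_k$ in a given weight are those of $W_k$, with those of
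$\Lambda^kV$ removed. If $U$ and $U'$ are sums of disjoint sets of rows, then
$\Lambda^iU\cdot S_k(U')\subset S_{i+k}\subset\g_{i+k}$. Here
$S_{-1}(U')=U'^*$ and $S_0(U')=\spl(U')$. We locate strings in $S_1(R)$ by
Lemma~\ref{forms}(i), usually without comment.

Let $\cc$ be the centralizer of $e_0$ in $\gl(V)(0)$. Lemma~\ref{tools}(a,b)
gives the following conditions, of which \eqref{B} comes from
$S_{n-2}\cong\Sym^2V^*\otimes\Lambda^nV$.
\begin{gather}
\text{The rows are nested intervals, and each ends at some }b\ge0.\label{A}\\
K\ge2s-2\text{ for every row, and }K\ge2s\text{ for every row of odd length}.
\label{B}\\
\st_j\g_1\le\#\{\text{rows starting at }2-j\}\qquad(j\ge1).\label{C}\\
\st_1\g_2=0,\qquad\st_2\g_2\le\dim\cc-\eta.\label{D}
\end{gather}
By \eqref{A}, the zero weight space of $\cc$ is spanned by the $r$ projections.
Every other weight of $\cc$ has multiplicity one and equals $\ep_M-\ep_{M'}$
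for two rows with a common endpoint.

Suppose a row $R=[a,b]$ has even endpoints, $a\le0$ and $s\ge1$. Then
$\Lambda^2R$ has exactly one start at $2$, in the string $[2,4s-2]$. The dual
$e_0$-invariant skew form is $\omega(x_i,x_{2-i})=(-1)^{i/2}$ for
$a\le i\le2-a$, where $x_i$ has degree $i$ and $e_0x_i=x_{i+2}$. Its rank is
$2-a$.

\begin{lemma}\label{omega}
Suppose $\Lambda^2V$ has a start at $2$ of weight $\mu$, whose dual form
$\omega$ has rank at least $4$. Then $\g_2$ has exactly $r-\eta$ starts at $2$
of weight $\mu$. Every other weight of a start at $2$ in $\g_2$ occurs once,
and equals $\mu+\ep_M-\ep_{M'}$ for two rows with a common endpoint.
\end{lemma}

\begin{proof}
For $A\in\cc$, the map $\zeta\mapsto\omega\wedge A^*\zeta$ is an element of
$\Hom(V^*,\Lambda^3V^*)=W_2^*$. It is $e_0$-invariant of degree $-2$, so it
defines a functional on the cokernel of $\ad e_0$ in $\g_2(2)$.

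Suppose it vanishes on $S_2$. Then it has the form
$\zeta\mapsto\omega'\wedge\zeta$, so $\omega\wedge\zeta\wedge A^*\zeta=0$ for
all $\zeta$. For generic $\zeta$ the image of $\omega$ modulo $\zeta$ has rank
at least $4$, so multiplication by it is injective on $1$-forms. Thus
$A^*\zeta\in\F\zeta$, and $A$ is scalar. A nonzero scalar gives a nonzero
functional on $W_2$.

We obtain $\dim\cc-\eta$ independent functionals. By \eqref{D} they span the
dual of the cokernel, and the lemma follows on comparing weights.
\end{proof}

\subsection{The shape of the rows}

\begin{lemma}\label{step1}
Some row has positive center, and $r\ge2$.
\end{lemma}

\begin{proof}
Suppose all centers are $\le0$. If the largest one were $s\le-1$, then
$K\le ns<2s-2$, contrary to \eqref{B}. So it is $0$, and $K\ge-2$. By
\eqref{A} and \eqref{B}, one row is $[-2,0]$, and every other row $M$ has
center $0$ and even length $\ge4$. All centers in $\g$ are then $\le1$, so
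$e=e_0$ by Lemma~\ref{tools}(d). But $[-2,0]\cdot S_1(M)\supset L(0)_{-1}$, a
contradiction.

Suppose $r=1$. Then level $k$ has center $ks$, with $s\ge1$. Put
$N=(n-2)s\ge5$. In $S(n)$ the even levels have no end at $0$, so $e=e_0$ by
Lemma~\ref{tools}(c,d). But $S_{n-2}$ contains $L(0)_N$ or $L(2)_N$, a
contradiction.

In $W(n)$ we have $\dim\g(j)=\dim\g(N-j)$. Since $[e,e]=0$, we have
$\dim\g(2)>\dim\g(4)$. Thus $\dim\g(N-2)>\dim\g(N-4)$, contrary to the
surjectivity of $\ad e$ on $\g(N-4)$.
\end{proof}

\begin{lemma}\label{step2}
Every row starts at some $a\le0$. Consequently $\st_1\g_1=0$.
\end{lemma}

\begin{proof}
Let $J$ be a shortest row, of length $p_J$, and suppose it starts at
$\alpha\ge1$. For any row $M$, the part of $W_1$ of weight $\ep_M$ is
\[
W_1(M)\oplus\bigoplus_{M'\ne M}M\otimes\gl(M').
\]
The string $M$ occurs $\min(p_M,p_{M'})$ times in $M\otimes\gl(M')$, and it
occurs in $W_1(M)$ if $p_M\ge2$. So each row starting at $\alpha$ contributes
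at least $\nu$ starts at $\alpha$ to $\g_1$. Here $\nu=r-1-\eta$ if $p_J=1$,
and $\nu=2$ if $p_J\ge2$. Moreover, each pair of rows $M\subset M'$, other than
$J$ and with a common start, contributes a further start at $\alpha$ in
$J\cdot\Hom(M,M')$.

If $\alpha=1$, then \eqref{C} gives $\nu\le1$. If $\alpha\ge2$ and $m$ rows
start at $2-\alpha$, it gives $\nu+\binom m2\le m$, and again $\nu\le1$. Hence
$J=[\alpha,\alpha]$, and either $r=2$, or $r=3$ and $\g=S(n)$. When $r=3$ these
inequalities are equalities, so $\g_1$ has no further start at $\alpha$. Note
that $2\ep_J$ is not a weight of $\g$, since $\dim J=1$.

\emph{Case $r=3$, $\alpha=1$.} There is a start at $1$ of weight $\ep_J$ in
$\g_1$. By Lemma~\ref{tools}(b), $\g_2$ has a start at $2$ of weight
$\ep_J+\ep_M$, for some row $M\neq J$ starting at $1$. As there is no further
start at $1$, the third row $R$ starts below $1$, and then $p_M=1$ by the above
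count in weight $\ep_M$. The part of $S_2$ of weight $\ep_J+\ep_M$ is therefore
$J\cdot M\cdot\spl(R)$. Its starts are all $\le0$, a contradiction.

\emph{Case $r=3$, $\alpha\ge2$.} Some row $M$ starts at $2-\alpha$, and only
$J$ starts at $\alpha$. So $M$ and the third row $R=[a,b]$ have length $\ge2$.
Both $J\cdot\spl(M)$ and $J\cdot\spl(R)$ have a start at $\alpha-2$. If
$\alpha\ge3$, this contradicts \eqref{C}, since only $R$ can start at
$4-\alpha$. Thus $\alpha=2$.

A row $[0,b']$ with $b'\ge4$ would give a further start at $2$ in
$S_1([0,b'])$. So $M=[0,2]$, and $R$ has length $\ge4$, with $a<0$ and $b\ge2$.
Since $J\cdot M\otimes R^*$ has a start at $4-b$, condition \eqref{C} forces
$b\ge4$. Hence $\cc$ is spanned by the projections and a map of weight
$\ep_M-\ep_J$.

The part of $S_2$ of weight $\ep_J+\ep_M$ is isomorphic to
$J\otimes M\otimes\gl(R)$, which has two starts at $2$. The projection of
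$[\cc,e_2]$ to this weight has dimension at most one, because $2\ep_J$ is not a
weight. This contradicts Lemma~\ref{tools}(b).

\emph{Case $r=2$.} The other row $R=[a,b]$ has length $p\ge6$. By \eqref{B}
applied to $J$, its center satisfies $s\ge1$. If $a\ge1$, then $s\ge p$ and
$S_1(R)$ has at least three bad starts, contrary to \eqref{C}. So $a\le0$. Now
\eqref{C} allows $\g_1$ one start at $2-a$, one start at $1$ if $\alpha=1$, and
no other bad start. Note that $\alpha\le b=a+2p-2$ and $s=a+p-1$.

If $\alpha+a$ is odd, then $1\le\alpha+s-1\le3p-5$. So $J\cdot S_1(R)$ contains
$L(\alpha+s-1)_{\alpha+s}$, which starts at $1$, contrary to \eqref{D}.

Suppose $\alpha$ and $a$ are even. Then $J\cdot S_1(R)$ has a start at $2$. So
does each summand of $W_2(R)\oplus\Lambda^2R\cdot\gl(J)$, since
$W_2(R)\supset\Lambda^2R$. Hence $\st_2\g_2\ge3-\eta$, and $\dim\cc\ge3$ by
\eqref{D}. So $\alpha=b\ge6$. Then $J\cdot\spl(R)$ has the bad starts
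$\alpha-2$ and $\alpha-4$, which is too many.

Suppose $\alpha$ and $a$ are odd. If $\alpha\ge3$, then $J\cdot\spl(R)$ has a
start at $1$. So $\alpha=1$. If $s\ge2$, then $\Lambda^2R$ has a start at $4$,
so $\Lambda^2R\otimes J^*$ has one at $3$. This forces $a=-1$ and $s=p-2$, and
then $S_1(R)$ gives a second start at $3$. So $s=1$, $p$ is odd, and level $k$
has center $k$.

The odd levels now have just one end at $-1$, namely $J^*$. They have two
starts at $1$ by Lemma~\ref{forms}. One lies in $S_3(R)$. The other lies in
$S_1(R)$ if $p\equiv3\pmod4$, and in $\Lambda^3R$ if $p\equiv1\pmod4$; note
that the part of $S_3$ of weight $3\ep_R$ is isomorphic to
$S_3(R)\oplus\Lambda^3R$. This contradicts Lemma~\ref{tools}(c).
\end{proof}

\begin{lemma}\label{step3}
A row with positive center has even endpoints.
\end{lemma}

\begin{proof}
Let $R$ be a shortest counterexample, of length $p\ge3$ and center $s$. Since
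$S_1(R)$ has no start at $1$, Lemma~\ref{forms}(i) gives $s=1$ and
$p\equiv1\pmod4$.

Let $M=[a',b']$ be another row, of length $p'$ and center $s'$. We have
$p'\le(p-1)/2$, for otherwise $R\cdot\spl(M)\supset L(0)_1$. If $s'\ge1$, then
$b'$ is even by the choice of $R$, and $2\le b'\le p-3$. Then $M\cdot S_1(R)$
contains $M\otimes L(b')_1$, which has a start at $1$, contrary to \eqref{D}.

So $s'\le0$, that is, $b'\le-a'$. Take $k\in\{2,3\}$ with $k-b'$ odd, and let
$d$ be the least integer with $d\ge|b'+1-k|$ and $d\equiv2\pmod4$. Then
$d\le k-1-a'$ and $d\le\max(2,p')\le p-3$. By Lemma~\ref{forms}(iv),
$\Lambda^kR\otimes M^*$ contains $L(d)_k\otimes[-b',-a']$. This has a start at
$1$ and lies in level $1$ or $2$, a contradiction.
\end{proof}

\begin{lemma}\label{step4}
A row with positive center equals $[0,2]$.
\end{lemma}

\begin{proof}
Suppose $R=[a,b]$ has center $s\ge1$ and length $p\ge3$. We first show that all
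other rows are $[0,0]$.

Let $a\le-2$, so that $b\ge4$ and Lemma~\ref{omega} applies with $\mu=2\ep_R$.
The part of $W_2$ of this weight is
$W_2(R)\oplus\bigoplus_{M\ne R}\Lambda^2R\otimes\gl(M)$. Each of these $r$
summands has a start at $2$, so each has exactly one. If $p_M\ge3$, then both
$[2,4s-2]\otimes[0,0]$ and $[-2,4s+2]\otimes[-4,4]$ give one. So every other
row $M$ is $[0,2]$, $[-1,1]$, $[-2,0]$ or $[0,0]$.

If $M=[0,2]$, then $M\cdot S_1(R)\supset[0,2]\otimes[0,2s]$ has a start at $2$
of weight $\ep_R+\ep_M$, contrary to Lemma~\ref{omega}. If $M=[-1,1]$, then
$\Lambda^2R\otimes M^*$ has a start at $1$. For each row of the last two kinds,
$\Lambda^2R\otimes M^*$ has a start at $2$. So \eqref{C} excludes $[-2,0]$.

Now let $a=0$, and take $R$ longest among the rows starting at $0$. For every
row $M$ starting at $0$, including $R$, the module $\Lambda^2R\otimes M^*$
contributes a start at $2$ to $\g_1$. So \eqref{C} is an equality for $j=2$.
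Another row $M$ of length $\ge2$ would give a further start at $2$ in
$R\cdot\spl(M)$. Hence the other rows are $[0,0]$.

Thus $V=R\oplus U$, where $U$ has degree $0$. The space $\g_2$ projects onto
$\Lambda^2R\otimes\gl(U)$, whose starts at $2$ form a copy of $\gl(U)$. Let
$B\in\gl(U)$ be the component of $e_2$ there. The algebra $\cc$ is
$\F\times\gl(U)$, together with maps $R\to U$ if $a=0$. These maps contribute
nothing to this component of $[\cc,e_2]$, since for $a=0$ the module
$\Lambda^3R\otimes U^*$ has no start at $2$. By Lemma~\ref{tools}(b),
$[\gl(U),B]+\F B=\gl(U)$. As $[\gl(U),B]$ has codimension at least $\dim U$, we
get $\dim U=1$ and $p\ge6$.

If $a=0$, then $\Lambda^2R\otimes U^*$ has a start at $6$, contrary to
\eqref{C}. So $a\le-2$. The even levels then have exactly $2-\eta$ ends at $0$:
the summands with positive center have none, and the remaining ones in $W(n)$
are $\gl(R)$, $\gl(U)$ and $U\otimes R^*$. They have $2-\eta$ starts at $2$ of
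weight $2\ep_R$. They have another in $U\cdot S_1(R)$ if $s\ge3$, and in
$U\cdot S_3(R)$ if $s\le2$, by Lemma~\ref{forms}(i,iii). This contradicts
Lemma~\ref{tools}(c).
\end{proof}

\begin{lemma}\label{shape}
We have $V=[0,2]\oplus V'$, where all rows of $V'$ have center $0$ and odd
length.
\end{lemma}

\begin{proof}
Suppose two rows $M_1,M_2$ equal $[0,2]$. The start at $2$ in $M_1\otimes M_2$
is dual to a form of rank $4$, so Lemma~\ref{omega} applies with
$\mu=\ep_{M_1}+\ep_{M_2}$. The weight $2\ep_{M_1}$ of $\g_2$ has at least
$r-1-\eta$ starts at $2$. Hence $r=3$, and the third row $R$ has length $\ge3$.

In weight $\mu$, each of $M_1\otimes W_1(M_2)$ and $M_2\otimes W_1(M_1)$ has
one start at $2$, and $M_1\otimes M_2\otimes\gl(R)$ has two. So $\g_2$ has
$4-\eta>r-\eta$ of them, a contradiction.

Thus $[0,2]$ occurs once, and all other centers are $\le0$. By \eqref{B},
$K\ge0$. A row with negative center would therefore be $[-2,0]$, which is not
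nested with $[0,2]$. Finally, another row $M$ of even length has length $\ge4$
by \eqref{A}. Then $[0,2]\cdot S_1(M)\supset L(0)_1$, contrary to \eqref{D}.
\end{proof}

\subsection{The classification}

For odd $p_1,\dots,p_t$ with sum $n-2$, let $\Gamma(p_1,\dots,p_t)$ be the
grading with
\[
V=[0,2]\oplus V',\qquad V'=\bigoplus_{i=1}^t[1-p_i,\,p_i-1].
\]
Let $x$ and $y=e_0x$ be a basis of $[0,2]$. Then $z=x\partial_x+y\partial_y$.
Denote by $\cA$, $\cW$, $\cS$ the $\spl_2$-invariants in $\Lambda V'$, $W(V')$,
$S(V')$.

The eigenspaces $\g^i$ of $\ad z$ have $-1\le i\le2$. Since the $p_i$ are odd,
the strings $L(d)_i\subset\g^i$ have $d\equiv i\pmod2$. So the only strings
that are not good are the $L(0)_2$. They span $xy\cW$ if $\g=W(n)$, and $xy\cS$
if $\g=S(n)$. By Lemma~\ref{tools}(d) it suffices to consider
\[
e=e_0+xyD,\qquad D\in\cW_{\bar0}\ \text{ or }\ D\in\cS_{\bar0},
\text{ respectively}.
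\]

\begin{lemma}\label{crit}
For $\g=W(n)$, the element $e$ is good if and only if $[\cW,D]+\cA D=\cW$. For
$\g=S(n)$, it is good if and only if the map
\[
\Phi:\cW\to\cS,\qquad\Phi(X)=[X,D]+\dv(X)D,
\]
is surjective.
\end{lemma}

\begin{proof}
The operator $\ad(xyD)$ maps $\g^i$ to $\g^{i+2}$. So $\g^{-1}\oplus\g^1$ is an
extension of good modules, and is good. Also $\g^0\oplus\g^2$ has no bad ends.
By the snake lemma, it has no bad starts if and only if $\ad(xyD)$ maps the
$\spl_2$-invariants of $\g^0$ onto $xy\cW$, respectively $xy\cS$.

In $W(n)$ these invariants have the form $X+\psi z+Y$, where $X\in\cW$,
$\psi\in\cA$ and $Y\in\Lambda V'\cdot\spl(\F x\oplus\F y)$. The bracket of this
element with $xyD$ is $xy([X,D]+2\psi D)$, and its divergence is
$\dv X-2\psi$. The lemma follows.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge7$. Up to automorphisms, the non-Dynkin good $\Z$-gradings are as
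follows.
\begin{enumerate}
\item[(i)] For $W(n)$: the grading $\Gamma(n-2)$ if $n$ is odd, and none if $n$
is even.
\item[(ii)] For $S(n)$: the gradings $\Gamma(p,q)$, where $p\le q$ are odd,
$p+q=n-2$, and either $\gcd(p,q)=1$ or $p=q=3$.
\item[(iii)] For $\widetilde S(n)$: none.
\end{enumerate}
These gradings are pairwise non-conjugate. If $E_i$ is the Euler field of the
$i$-th row of $V'$, a good element is $e_0+xyE_1$ in case (i), and
$e_0+xy(qE_1-pE_2)$ in case (ii). No good element for any of these gradings
lies in an $\spl_2$-triple.
\end{theorem}

\begin{proof}
By Lemma~\ref{shape}, a good grading with $z\neq0$ is some
$\Gamma(p_1,\dots,p_t)$, and so it has $K=2$. A good grading of
$\widetilde S(n)$ gives one of $S(n)$ with $K=0$. This proves (iii).

Let $D_0$ be the part of $D$ of level $0$. The algebra $\cW_0$ is a product of
general linear algebras, of total rank $t$. By Lemma~\ref{crit},
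$[\cW_0,D_0]+\F D_0$ must equal $\cW_0$ for $W(n)$, and $\cS_0$ for $S(n)$.
Since $[\cW_0,D_0]$ has codimension at least $t$ in $\cW_0$, we get
$t\le1+\eta$.

For $W(n)$ this gives $t=1$, and $D=E_1$ satisfies the criterion. Indeed,
$\ad E_1$ is invertible on all nonzero levels, and $\cW_0=\F E_1$. This
proves (i).

Let $\g=S(n)$ and $t=1$, and put $p=n-2$. Then $D_0=0$ and $\cW_{-1}=0$, so the
odd part of the image of $\Phi$ lies in levels $\ge3$. If $p\equiv3\pmod4$,
then $\cS_1\ne0$, so $\Phi$ is not onto. If $p\equiv1\pmod4$, then $\cW_1=0$,
so the odd part of the image lies in levels $\ge5$. But $\cS_3\ne0$ by
Lemma~\ref{forms}(i,ii). So $t=1$ is impossible.

Let $t=2$, with rows $R_1,R_2$ of lengths $p\le q$. The condition in level $0$
forces $D_0$ to be nonzero and semisimple. After conjugating in $GL_2$ if
$p=q$, it is a nonzero multiple of $qE_1-pE_2$. As in the Poincar\'e--Dulac
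normal form, conjugation by $\exp\ad Y$, for $Y\in\cS_{\bar0}$ of successive
positive levels, arranges that $[D_0,D]=0$.

Then $\Phi$ preserves the eigenspaces of $\ad D_0$ and does not lower levels.
On an eigenspace with nonzero eigenvalue, its restriction to $\cS$ is
triangular and invertible. It remains to study the eigenvalue zero.

Write $(p,q)=\ell(u,v)$ with $\ell=\gcd(p,q)$; the numbers $\ell,u,v$ are odd.
The zero eigenspace is the sum of the components of bidegree $(i,j)=k(u,v)$,
$0\le k<\ell$, with respect to $E_1$ and $E_2$. Put
\[
\cN_{ij}=\bigl(S_i(R_1)\otimes\Lambda^jR_2\ \oplus\
\Lambda^iR_1\otimes S_j(R_2)\bigr)^{\spl_2}.
\]
Since $i<p$ and $j<q$, in these bidegrees we have
\[
\cW_{ij}=\cA_{ij}E_1\oplus\cA_{ij}E_2\oplus\cN_{ij},\qquad
\dv\cW_{ij}=\cA_{ij},\qquad
\cS_{ij}=\cA_{ij}D_0\oplus\cN_{ij}.
\]
On $\cW_{ij}$ the level-preserving part of $\Phi$ is $X\mapsto\dv(X)D_0$, and
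its image is $\cA_{ij}D_0$. So $D=D_0$ gives a good element if all these
$\cN_{ij}$ vanish.

We always have $\cN_{00}=0$, which settles $\ell=1$. If $p=q=3$, then
$S_1(R_i)=L(4)\oplus L(0)$ and $S_2(R_i)=0$. Hence $\cN_{11}=\cN_{22}=0$, and
this grading is good as well.

In every other case $\ell\ge3$, so $q-v\ge4$ and $2\le p-u\le q-v$. By
Lemma~\ref{forms}(i,ii), both $\Lambda^uR_1$ and $S_v(R_2)$ contain $L(p-u)$.
Thus $\cN_{uv}\ne0$. Work modulo the bidegrees above $(u,v)$. The target of
$\Phi$ then has dimension at least $\dim\cA_{uv}+2$. The space
$\cW_{00}=\F E_1\oplus\F E_2$ contributes at most one dimension to the image,
because $\Phi(D_0)=0$. The space $\cW_{uv}$ contributes $\dim\cA_{uv}$. So
$\Phi$ is not onto, whatever $D$ is.

In the gradings we have found, $\HH$ has trace $-2$ on
$\g/\bigoplus_{k\ge0}\g_k=V^*$. The element $h$ of an $\spl_2$-triple in
$\g_{\bar0}$ has trace $0$ there, so these gradings are not Dynkin. The
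quotient $\spl(V)$ of $\g_{\bar0}$ by its radical has top degree $2q-2$ in
$\Gamma(p,q)$, which distinguishes the gradings in (ii).

Finally, suppose $e$ lay in an $\spl_2$-triple. By Malcev's theorem, the
exponential of an element of positive level would move the triple into
$\spl(V)$. This does not change the linear part, so $e$ would be conjugate to
$e_0$. But the connecting map in Lemma~\ref{crit} is nonzero, so
$\dim\g^e<\dim\g^{e_0}$. This is a contradiction.
\end{proof}

If $n$ is even, there are $\varphi(n-2)/2$ coprime pairs $p\le q$ with sum
$n-2$, and their entries are odd. This gives the count in Table 1.

\begin{remark}\label{small}
Theorems~\ref{ham} and \ref{main} do not extend unchanged to all $n$. For
$S(4)$ and $V=L(3)_{\pm1}$, level $k$ has center $\pm k$, and
\[
S_{-1}=L(3),\qquad S_1=L(7)\oplus L(5)\oplus L(3)\oplus L(1),\qquad
S_2=L(6)\oplus L(2).
\]
So these two non-Dynkin gradings are good for $e_0$. Likewise, for $H(5)$ and
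$V=L(4)$, the gradings $h+\gamma E$ with $\gamma=\pm1,\pm2$ are good.
\end{remark}

\end{document}
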